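# Integrating differential graded manifolds one ray at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ševera and Širaň proved that the dg morphisms from $T[1]\Delta^\bullet$ to an NQ-manifold form a Kan simplicial manifold. We give a short elementary proof, for an arbitrary base and for both $C^r$ and $C^\infty$ forms. On each ray from a vertex, their Kuranishi equation is a Volterra integral equation, so the only estimate needed is the one behind Picard iteration. We also derive their finite-dimensional gauge-fixed model directly.

## 1. The theorem

Let $V=V^{-1}\oplus\dots\oplus V^{-\ell}$ be a graded vector bundle of finite rank over a manifold $M$. Let $Q$ be a differential on the graded algebra $\mathcal A=\Gamma(S(V^*))$. Fix $1\le r\le\infty$.

Let $N\subset\mathbb R^n$ be a compact $n$-dimensional submanifold with corners, star-shaped about $0$. Write $\mathcal F(N)$ for the manifold of $C^r$ maps from $N$ to the total space of $\bigoplus_k\Lambda^k(\mathbb R^n)^*\otimes V^{-k}$. It is Banach for finite $r$ and Fréchet for $r=\infty$. An element consists of a *base map* $f:N\to M$ and a $k$-form with values in $f^*V^{-k}$ for each $k$. It defines an algebra morphism $\mu$ from $\mathcal A$ to the $C^r$ forms on $N$. Put

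$$K(N)=\{\mu\in\mathcal F(N):d\mu=\mu Q\},\qquad K_n=K(\Delta^n).$$

The *horn space* $K_{n,k}\subset (K_{n-1})^n$ consists of the compatible families on the facets through the $k$-th vertex. A *submanifold* is locally, in charts, a closed linear subspace. A *submersion* is locally a continuous linear map with a continuous linear right inverse.

**Theorem A** (Ševera–Širaň [SS, Theorems 6.1 and 6.2], with their $C^r$ versions).

1. *$K(N)$ is a submanifold of $\mathcal F(N)$, closed in the $C^0$ topology.*
2. *$K_\bullet$ is a Kan simplicial manifold: for $n\ge1$ and $0\le k\le n$, the horn space $K_{n,k}$ is a submanifold of $(K_{n-1})^n$, and $K_n\to K_{n,k}$ is a surjective submersion.*

### Previous work

The construction goes back to Sullivan [Su]. Crainic and Fernandes [CF] treated paths in a Lie algebroid, Getzler [G] nilpotent $L_\infty$-algebras, and Henriques [H] the case where $M$ is a point. Later work gives finite-dimensional integrations, locally for $\ell=1$ [CMS] and globally over a point [RW].

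The only proof of Theorem A in full generality that I know is that of [SS]. It writes the equation $d\mu=\mu Q$ as $dA=C(A)$ and linearises it with the *Kuranishi map* $\kappa(A)=A-hC(A)$, where $h$ is the radial homotopy operator.

### What is new

We keep $\kappa$ and replace the machinery around it by one elementary lemma. That lemma holds for an arbitrary nonlinearity, so it can be reused at each step.

| Step | In [SS] | Here |
|---|---|---|
| Inverting $\kappa$ | A singular PDE, solved by the unstable manifold theorem | Lemma 1 |
| Smoothness of $\kappa^{-1}$ | Robbin's theorem on unstable manifolds with parameters | Lemma 1 for the linearised equation |
| Closed $\kappa(A)$ implies $dA=C(A)$ | A separate homotopy lemma on $N\times I$ | Lemma 1 for the Bianchi identity |
| Horns | Henriques' induction, Moore's algorithm, unstable manifolds | Explicit formulas and Lemma 1 |
| General $M$ | A local proof, then a relative and a global version | One argument |

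Sections 2–4 contain the whole proof, and no result of [SS] is used. Beyond basic differential geometry we need only calculus in Banach spaces: the bounded inverse, inverse function and implicit function theorems, and differentiability of composition operators.

Section 5 is a supplement on gauge fixing. We do not revisit the functoriality and symplectic results of [SS, §§9–11].

Several ideas are borrowed. The map $\kappa$, the use of $T[1]N\times V$, and the final radial shrinking come from [SS]. The Bianchi argument goes back to Kuranishi [K] and appears in [G] in the nilpotent case. Integration along rays is classical for flat connections; see [V]. The inclusion–exclusion formula (5) is standard; see for example [CdH, §2.3].

## 2. The lemma

For a $k$-form $\omega$ on $N$ with $k\ge1$, put

$$(h\omega)(x)=\int_0^1\tau^{k-1}\,\iota_x\omega(\tau x)\,d\tau ,$$

and let $h=0$ on functions. The operator $h$ is continuous on $C^r$ forms, and $dh+hd=1$ on $C^1$ forms of positive degree.

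Fix integers $k_1,\dots,k_m\ge0$ and set

$$E=\bigoplus_i\Lambda^{k_i}(\mathbb R^n)^*,\qquad E^+=\bigoplus_i\Lambda^{k_i+1}(\mathbb R^n)^* .$$

Let $B:N\to E$ and $\Phi:N\times E\to E^+$ be $C^r$ maps. Write $\Phi(A)(x)=\Phi(x,A(x))$, and consider the equation

$$A=B+h\Phi(A).\tag{1}$$

The value $(h\omega)(x)$ depends only on the values of $\omega$ on the segment $[0,x]$. So (1) makes sense for a continuous map $A:[0,x]\to E$. (All components of $A$ are kept; nothing is pulled back to the segment.) Let $N_B$ be the set of $x\in N$ for which such a solution exists.

**Lemma 1.** *Whether or not $N$ is compact:*

- *(a) Equation (1) has at most one continuous solution on each segment $[0,x]$.*
- *(b) $N_B$ is star-shaped and open in $N$, and the solutions on segments form a $C^r$ solution on $N_B$.*
- *(c) If $\Phi$ is affine in its second variable, then $N_B=N$.*

*Proof.* Call a linear operator $L$ on $C([0,1],E)$ *Volterra* if $|L\gamma(t)|\le c\int_0^t|\gamma|$ for some constant $c$. By induction $|L^j\gamma(t)|\le (ct)^j\|\gamma\|/j!$. Hence $1-L$ has the bounded inverse $\sum_jL^j$.

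In terms of $\gamma(t)=A(tx)$, equation (1) on $[0,x]$ reads $\gamma=T(x,\gamma)$, where

$$T(x,\gamma)^i(t)=B^i(tx)+t\int_0^1\tau^{k_i}\,\iota_x\Phi^i\bigl(\tau tx,\gamma(\tau t)\bigr)\,d\tau .$$

Extend $B$ and $\Phi$ slightly beyond $N$, so that $x$ can vary in an open set. The map $T$ is $C^r$, being built from bounded linear and bilinear maps and composition with $B$ and $\Phi$. Its derivative $\partial_\gamma T$ is Volterra, because $\tau^{k_i}\le1$ and $t\int_0^1|\gamma(\tau t)|\,d\tau=\int_0^t|\gamma|$. For fixed $x$, the constant is uniform on bounded sets of $\gamma$.

(a) Two fixed points satisfy $\gamma-\gamma'=L(\gamma-\gamma')$, where $L$ is the average of $\partial_\gamma T$ along the segment between them. This $L$ is Volterra, so $\gamma=\gamma'$.

(b) Since $1-\partial_\gamma T$ is invertible, the implicit function theorem shows that $N_B$ is open and that the fixed point $\gamma_x$ is $C^r$ in $x$. A solution on $[0,x]$ restricts to the unique solution on $[0,tx]$. So $N_B$ is star-shaped, and $A(x)=\gamma_x(1)$ solves (1) on it.

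(c) Here $T(x,\gamma)=T(x,0)+L\gamma$ with $L$ Volterra, so a fixed point exists. ∎

**Corollary 2.** *If $\Phi$ is smooth, then $\kappa(A)=A-h\Phi(A)$ is a diffeomorphism from $C^r(N,E)$ onto an open subset of $C^r(N,E)$.*

*Proof.* The map $\kappa$ is smooth, and it is injective by (a). Its derivative at $A$ is bijective, by Lemma 1 applied to $(x,w)\mapsto\partial_2\Phi(x,A(x))w$, which is $C^r$ and linear in $w$. For finite $r$ the inverse function theorem finishes the proof.

By (a) and (b), a $C^1$ map $A$ is smooth whenever $\kappa(A)$ is. So $\kappa(C^\infty)=C^\infty\cap\kappa(C^1)$, which is open in $C^\infty$. On this set $\kappa^{-1}$ is smooth into every $C^r$ with $r$ finite, hence smooth into $C^\infty$. ∎

## 3. Proof of Theorem A(1)

**Coordinates.** Let $f:N\to M$ be continuous. Choose a Riemannian metric on $M$ and a smooth $f_0$ uniformly close to $f$. The bundle $f_0^*TM$ is trivial, and a ball is diffeomorphic to $\mathbb R^{\dim M}$. So the exponential maps at the points $f_0(x)$ identify a neighbourhood $O\subset N\times M$ of the graph of $f$ with $N\times\mathbb R^{\dim M}$, over $N$. Since $O$ is contractible, the pullback of $V$ to $O$ is trivial.

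This gives coordinates $\xi^1,\dots,\xi^m$ on $V$, of degrees $0\le k_i\le\ell$, which depend smoothly on $x\in N$. The elements of $\mathcal F(N)$ whose base map has graph in $O$ become the tuples $A=(A^i)\in C^r(N,E)$. These are the usual charts of a manifold of maps. Their domains are $C^0$-open and cover $\mathcal F(N)$.

**The equation.** Consider the functions on $T[1]N\times V$ over $O$. They are the polynomials in the $dx_a$ and the positive-degree $\xi^i$, with coefficients in $C^\infty(O)$. They carry the differential $D=d+Q$. For such a function $g$, let $g(A)$ be the form on $N$ obtained by substituting $A^i$ for $\xi^i$. Put

$$C^i=D\xi^i,\qquad F=dA-C(A).$$

The derivation $g\mapsto d(g(A))-(Dg)(A)$ kills $x_a$ and $dx_a$, and sends $\xi^j$ to $F^j$. With $\partial_j$ the left derivative in $\xi^j$, the chain rule therefore gives

$$d(g(A))-(Dg)(A)=\sum_jF^j\wedge(\partial_jg)(A).\tag{2}$$

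Thus $F=0$ exactly when the left side of (2) vanishes for all $g$. This condition is local and independent of the coordinates $\xi$. In ordinary coordinates on $V$, not depending on $x$, it is $d\mu=\mu Q$. So $K(N)$ is given in our chart by $F=0$.

Take $g=C^i$ in (2). Since $DC^i=0$, we obtain the Bianchi identity

$$d(C(A))=J_AF,\qquad\text{where }(J_AF)^i=\sum_jF^j\wedge(\partial_jC^i)(A).$$

For $\kappa(A)=A-hC(A)$, the formula $dh=1-hd$ now gives

$$d\kappa(A)=F+hJ_AF.\tag{3}$$

By Lemma 1(a), with degrees $k_i+1$, the only continuous solution of $F=-hJ_AF$ is zero. Hence

$$dA=C(A)\iff d\kappa(A)=0.\tag{4}$$

This holds equally on any star-shaped open subset of $N$.

**Conclusion.** By Corollary 2 with $\Phi=C$, the map $\kappa$ is a chart of $\mathcal F(N)$. By (4), $K(N)$ corresponds in this chart to the closed linear subspace $Z(N)\subset C^r(N,E)$ of closed forms. Finally, the equation $dA=C(A)$, read in the sense of distributions on the interior of $N$, passes to uniform limits. So $K(N)$ is $C^0$-closed. ∎

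## 4. Proof of Theorem A(2)

Pullback along a smooth map is smooth on $\mathcal F$ and preserves $K$, so $K_\bullet$ is a simplicial manifold. Place the $k$-th vertex at the origin and write

$$\Delta=\Bigl\{x_a\ge0,\ \sum_a x_a\le1\Bigr\},\qquad\Delta_a=\Delta\cap\{x_a=0\},\qquad\Lambda=\bigcup_{a=1}^n\Delta_a .$$

Given a simplex, use the coordinates of Section 3 around its base map. Given only a horn, first extend its base map continuously to $\Delta$, using a retraction $\Delta\to\Lambda$. These coordinates restrict to the faces. Pullback to a face through $0$ commutes with $d$, $h$ and $C$, hence with $\kappa$.

**The horn map is a submersion.** Let $Z(\Lambda)\subset\prod_aZ(\Delta_a)$ be the closed subspace of compatible families. Since $\kappa$ is injective on each $\Delta_a\cap\Delta_b$, a family $(A_a)$ is compatible exactly when $(\kappa(A_a))$ is. So $K_{n,k}$ is a submanifold modelled on $Z(\Lambda)$. In the charts $\kappa$, the horn map is the linear restriction map $Z(\Delta)\to Z(\Lambda)$.

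This map has the continuous linear right inverse

$$e(\beta)=\sum_{\emptyset\ne S\subset\{1,\dots,n\}}(-1)^{|S|-1}q_S^*\beta,\tag{5}$$

where $q_S:\Delta\to\bigcap_{a\in S}\Delta_a$ sets the coordinates in $S$ to zero. Indeed, on $\Delta_a$ the terms for $S$ and $S\cup\{a\}$ cancel whenever $a\notin S$, and only the term for $\{a\}$ survives.

**The horn map is surjective.** Let $(A_a)$ be a horn, and put $B=e\bigl((\kappa(A_a))_a\bigr)\in Z(\Delta)$. We claim that $A=B+hC(A)$ is solvable on every segment $[0,x]$ in $\Delta_a$, and that the solution pulls back to $A_a$. The issue is that the horn does not supply the components containing $dx_a$.

Let $\pi_a:E\to E$ be the projection onto those components. Because $dx_a\wedge dx_a=0$, the expression

$$\Phi_a(A)=C\bigl(q_{\{a\}}^*A_a+\pi_aA\bigr)$$

is affine in $A$. By Lemma 1(c), the equation $A=B+h\Phi_a(A)$ has a solution on $\Delta$. Its pullback to $\Delta_a$ is $\kappa(A_a)+hC(A_a)=A_a$. At points of $\Delta_a$ we therefore have $q_{\{a\}}^*A_a+\pi_aA=A$, and so $\Phi_a(A)=C(A)$. This proves the claim.

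By Lemma 1(b), the equation $A=B+hC(A)$ now has a $C^r$ solution on a star-shaped open set $N_B\supset\Lambda$. Since $B$ is closed, (4) shows that this solution is a dg morphism $\mu$ on $N_B$. It extends the horn.

It remains to shrink $\Delta$ into $N_B$. Put $P(x)=x_1\cdots x_n$ and

$$\varphi(x)=\frac{x}{1+\lambda P(x)},\qquad\lambda>0.$$

Then $\varphi:\Delta\to\Delta$ is smooth, is the identity on $\Lambda$, and satisfies $P\circ\varphi<1/\lambda$. On the compact set $\Delta\setminus N_B$, the function $P$ is bounded away from zero. So $\varphi(\Delta)\subset N_B$ for large $\lambda$, and $\varphi^*\circ\mu\in K_n$ fills the horn. ∎

This completes the proof of Theorem A.

## 5. Supplement: gauge fixing

In [SS] the finite-dimensional model is deduced from the analysis of $\kappa$. In fact it follows directly from identity (3), without even Lemma 1.

As in [SS, §7], let $M=U$ be open in a Euclidean space, let $V$ be trivial, and let $r$ be finite. We use coordinates $\xi^i$ independent of $x$.

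Let $\Omega_{r+}(N)$ be the Banach algebra of $C^r$ forms whose differential is $C^r$, with norm $\|\omega\|_{C^r}+\|d\omega\|_{C^r}$. Put $X(N)=\bigoplus_i\Omega_{r+}^{k_i}(N)$. It contains $U$ as the constant tuples with zero positive-degree part. For a vertex $v$, write $A_v$ for the value at $v$ of the degree-zero part of $A$.

On a simplex, measure tangent vectors by the $\ell^1$ norm in barycentric coordinates $t_i$, and measure forms and their derivatives by multilinear operator norms. Call an affine map of simplices *simplicial* if it sends vertices to vertices. Pullback along such a map has norm at most $1$.

Let $p$ be Whitney's chain projection onto the elementary forms, which form a copy of the simplicial cochain complex. A *gauge* is a family of bounded operators $s$ of degree $-1$ on $\Omega_{r+}(\Delta^n)$, commuting with simplicial pullbacks, such that

$$ds+sd=1-p,\qquad s^2=sp=ps=0 .$$

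The standard example is Dupont's; see [G, §3]. For a continuous function $\rho:U\to(0,\infty)$, define the simplicial set

$$K_n^s=\{A\in K_n:\ sA=0,\ \ \|A-A_v\|<\rho(A_v)\text{ for every vertex }v\}.$$

**Theorem B** (compare [SS, Theorems 7.1, 8.1 and 8.2]).

1. *Given $n_0$, the following holds for all $n\le n_0$ if $\rho$ is small enough. The set $K_n^s$ is a manifold of dimension $\sum_i\binom n{k_i}$. The horn spaces are manifolds, and the horn maps are submersions. For $n>\ell$ they are open embeddings. Thus the germ of $K^s_\bullet$ along $U$ is a local Lie $\ell$-groupoid.*
2. *For Dupont's gauge, one $\rho$ works for all $n$.*
3. *As germs along $U$, $K_\bullet^s$ is a simplicial deformation retract of $K_\bullet$.*

In [SS], a neighbourhood of $U$ is chosen in each dimension, and it is stated without argument that these can be made simplicial. I do not prove that statement for arbitrary gauges, which is why parts 1 and 3 use germs. The proof of part 1 applies unchanged to any simplicial system of small enough neighbourhoods.

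**Lemma 3.** *Let $N$ be a simplex or a prism, with a vertex $v$. Let $\eta$ be a bounded operator of degree $-1$ on $\Omega_{r+}(N)$. Assume that $d\eta+\eta d=1$ in positive degrees and that $(\eta\omega)(v)=0$ for $1$-forms $\omega$. Then, for small $\rho$, the map $\kappa_\eta(A)=A-\eta C(A)$ is an open embedding of $\{\|A-A_v\|<\rho(A_v)\}$ into $X(N)$. On this set, $dA=C(A)$ if and only if $d\kappa_\eta(A)=0$.*

*Proof.* The derivative of $\kappa_\eta$ at $A$ is $1-\eta J_A$. As in (3), $d\kappa_\eta(A)=(1+\eta J_A)F$.

At a constant $u\in U$, the entry $(\partial_jC^i)(u)$ vanishes unless $k_j=k_i+1$. So $(\eta J_u)^{\ell+1}=0$, and $1\pm\eta J_u$ is invertible. Choose $\rho$ so that

$$\|(1\pm\eta J_u)^{-1}\eta(J_A-J_u)\|\le\tfrac12\quad\text{whenever }\|A-u\|<\rho(u).\tag{6}$$

On each of these balls, $1\pm\eta J_A$ is invertible, and $\kappa_\eta$ is injective by the mean value inequality. Since $\kappa_\eta(A)_v=A_v$, it is injective on the whole set. Both claims follow. ∎

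The resulting smooth structure on $K_n$ near $U$ agrees with that of Theorem A, because $dA=C(A)$ depends smoothly on $A\in K_n$ in the $C^r$ norm.

*Proof of B(1).* Following [G], take $\eta=s+ph$, with $v=0$. It satisfies the hypotheses of Lemma 3 and commutes with pullback to faces through $0$. Since $s\eta=0$, we have $s\kappa_\eta(A)=sA$. So $\kappa_\eta$ identifies $K_n^s$ with an open subset of $Z^s(\Delta)=\ker d\cap\ker s$.

By the gauge identities, $Z^s(\Delta)$ consists of the closed elementary forms, that is, tuples of simplicial cocycles of degrees $k_i$. A $k$-cocycle on $\Delta^n$ is freely determined by its values on the $\binom nk$ faces of dimension $k$ through $0$. This gives the dimension.

As in Section 4, the horn space at $0$ is modelled on the space $Z^s(\Lambda)$ of compatible families, and the horn map becomes the restriction $Z^s(\Delta)\to Z^s(\Lambda)$. This is surjective by (5), since the $q_S$ are simplicial. It is injective for $n>\ell$, since all the faces just mentioned then lie in $\Lambda$. The other horns follow by symmetry. ∎

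*Proof of B(2).* The Leibniz and chain rules give $\|J_A-J_u\|\le c\|A-u\|$ near $u$, locally uniformly in $u$ and independently of $n$. By (6) and $(\eta J_u)^{\ell+1}=0$, it suffices to bound $\eta$ independently of $n$ on forms of degree at most $\ell+2$.

The radial homotopies $h_i$ to the vertices are uniformly bounded in the $C^r$ norm, because $\Delta^n$ has diameter $2$. By their defining formulas [G, §3], both $p\omega$ and Dupont's $s\omega$ have the form

$$\sum_{k\le\deg\omega}\ \sum_{i_0,\dots,i_k\text{ distinct}}\pm\, t_{i_0}\,dt_{i_1}\cdots dt_{i_k}\wedge\beta_{i_0\dots i_k}.$$

For $p$, each $\beta$ is the integral of $\omega$ over a $k$-face. For $s$, it is a composite of $k+1$ operators $h_i$ applied to $\omega$. Since $\sum_i|t_i|=1$ and $\sum_i|dt_i(w)|=|w|$, these sums are uniformly bounded in $C^r$. The homotopy formulas and $dp=pd$ give the same for their differentials. ∎

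*Proof of B(3).* Let $j_t:\Delta\to\Delta\times I$ be the inclusion at height $t$. Regard forms on $\Delta$ as forms on $\Delta\times I$ by pullback. Lemma 3 applies on the prism to

$$\tilde\eta\,\omega=\eta j_0^*\omega+\int_0^t j_\tau^*\,\iota_{\partial_t}\omega\,d\tau .$$

Let $Y\subset X(\Delta\times I)$ be the linear space of those $\tilde A$ for which $sj_0^*\tilde A=0$ and $\iota_{\partial_t}\tilde A$ is a $t$-independent element of $\operatorname{im}s$. Let $R_n$ be the germ along $U$ of the solutions of $d\tilde A=C(\tilde A)$ in $Y$. These are the homotopies used in [SS, §8].

Since $\tilde\eta$ takes values in $Y$, the chart $\kappa_{\tilde\eta}$ models $R_n$ on the closed forms in $Y$. These are the forms $B_0+d(tH)$ with $B_0\in Z^s(\Delta)$ and $H\in\operatorname{im}s$. The map $j_1^*$ sends them isomorphically onto $Z(\Delta)$, with bounded inverse $B\mapsto pB+d(t\,sB)$.

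In these charts, the derivative of $j_1^*:R_n\to K_n$ at $u\in U$ is

$$(1-\eta J_u)\,j_1^*\,(1-\tilde\eta J_u)^{-1}.$$

It is triangular with respect to the degrees $k_i$, with the isomorphism $j_1^*$ on the diagonal. So $j_1^*:R_\bullet\to K_\bullet$, which is the identity on $U$, is an isomorphism of simplicial germs.

Its inverse $\Psi$ satisfies $j_1^*\Psi(A)=A$ and $j_0^*\Psi(A)\in K_n^s$. If $A\in K_n^s$, the constant homotopy lies in $R_n$ and so equals $\Psi(A)$. Pulling $\Psi(A)$ back along the graphs of the monotone simplicial maps $\Delta^n\to I$ gives the deformation retraction. ∎

## References

[CdH] A. Cabrera, M. del Hoyo, *Geometric differentiation of simplicial manifolds*, arXiv:2602.09885.

[CF] M. Crainic, R. L. Fernandes, *Integrability of Lie brackets*, Ann. of Math. 157 (2003), 575–620.

[CMS] A. Cabrera, I. Mărcuț, M. A. Salazar, *On local integration of Lie brackets*, arXiv:1703.04411.

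[G] E. Getzler, *Lie theory for nilpotent $L_\infty$-algebras*, Ann. of Math. 170 (2009), 271–301.

[H] A. Henriques, *Integrating $L_\infty$-algebras*, Compos. Math. 144 (2008), 1017–1045.

[K] M. Kuranishi, *On the locally complete families of complex analytic structures*, Ann. of Math. 75 (1962), 536–577.

[RW] C. L. Rogers, J. Wolfson, *Lie's third theorem for Lie $\infty$-algebras*, arXiv:2409.08957.

[SS] P. Ševera, M. Širaň, *Integration of differential graded manifolds*, Int. Math. Res. Not. 2020, no. 20, 6769–6814. Numbering follows arXiv:1506.04898.

[Su] D. Sullivan, *Infinitesimal computations in topology*, Publ. Math. IHÉS 47 (1977), 269–331.

[V] Th. Voronov, *On a non-Abelian Poincaré lemma*, arXiv:0905.0287.
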